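\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Bifurcations of the Transmission Resonances of a Bose-Einstein Condensate\\ on a Rectangular Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transmission resonances of a repulsive Bose-Einstein condensate on a rectangular barrier, keeping the nonlinearity in all of space. Carr, Miller, Bolton, and Strong gave numerical evidence that these resonances undergo an infinite string of bifurcations when the barrier is wide. We prove that infinitely many bifurcations occur for every width and height, and we enumerate them. Resonances form two families, symmetric and commensurate. The families meet exactly once for each pair of integers obeying an explicit inequality, and they always cross transversally. A centered barrier has infinitely many infinite strings. The number of bifurcations with chemical potential below $\Lambda$ grows as $\Lambda/\ln^2\Lambda$, with a constant that we determine. Each bifurcation survives a small symmetric rounding of the barrier.
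\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The flow of an elongated Bose-Einstein condensate (BEC) through a penetrable barrier has been realized in the laboratory~\cite{engels,dries}, and is described at mean-field level by the one-dimensional nonlinear Schr\"odinger equation (NLSE). Of special interest are transmission resonances, at which the condensate has the same mean density on both sides of the barrier.

Carr, Miller, Bolton, and Strong~\cite{carr} studied these resonances for a rectangular barrier with a fully nonlinear cnoidal wave on each side. They computed the resonance set in the plane of interaction strength $g$ and chemical potential $\mu$. For one wide barrier they found a sequence of bifurcations, which they followed up to $\mu=70$ and conjectured to be infinite. In this article we prove that the bifurcations are infinite in number and locate all of them. The barrier need not be wide, and the nonlinearity need not be weak.

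Three other lines of work are closely related. First, Leboeuf and Pavloff~\cite{leboeuf} described stationary flow by a fictitious classical particle, and Pavloff~\cite{pavloff} calculated the drag on the obstacle. We use this mechanical picture throughout. For a uniform asymptotic density, resonant flow was studied further by Paris-Mandoki \textit{et al.}~\cite{paris} and by Huynh \textit{et al.}~\cite{huynh}, who obtained the resonance lines by fitting an integer number of density periods into the obstacle. Second, Rapedius, Witthaut, and Korsch~\cite{rapedius} derived the same integer condition with the interaction switched off outside a square well. In these settings a resonant density has zero slope at the edges, so the two families of resonances treated below are not separated. Third, Turner and Weinstein~\cite{turner} found that asymmetric bound states in a square well branch off where the slope of the wave function vanishes at the edges. The same local mechanism acts here on scattering states.

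Our enumeration rests on a global monotonicity property: at fixed incident wavelength, the wavelength over the barrier increases strictly with the nonlinearity. Monotonicity of the period with respect to the first integrals of the free NLSE is known~\cite{gallay,kfoury}. We need instead to follow the period of one equation along a level curve of the period of another.

The article is arranged as follows. In Sec.~\ref{sec:methods} we set up the problem and reduce the resonance condition to a conservation law. In Sec.~\ref{sec:families} we find all resonances. Section~\ref{sec:bif} contains the main result, Theorem~\ref{thm:main}, followed by the asymptotic laws and a comparison with Ref.~\cite{carr}. In Sec.~\ref{sec:smooth} we deform the barrier, and in Sec.~\ref{sec:conclusions} we conclude. The appendices contain the elliptic identities, the longer proofs, and the linear limit.

\section{Equation and Methods}\label{sec:methods}

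\subsection{The Stationary Nonlinear Schr\"odinger Equation}

In the units of Ref.~\cite{carr}, the NLSE reads
\begin{equation}\label{eq:nls}
-\tfrac12\psi''+g|\psi|^2\psi+V(x)\psi=\mu\psi .
\end{equation}
The density is $\rho=|\psi|^2$, and the current $\alpha=\mathrm{Im}(\psi^*\psi')$ is constant. Unless stated otherwise, $V=V_0>0$ on $(x_1,x_2)$ and $V=0$ elsewhere. We write $L=x_2-x_1$ for the width and $x_c$ for the midpoint. Regions I, II, and III lie to the left of, over, and to the right of the barrier.

As in Ref.~\cite{carr}, we prescribe in region I the wave
\begin{equation}\label{eq:input}
\rho=B+A\sn^2(bx+\delta_0|m),
\end{equation}
where
\begin{gather}
m=Ag/b^2,\qquad 2\mu=b^2+(A+3B)g,\label{eq:params}\\
\alpha^2=B(A+B)(b^2+Bg).\nonumber
\end{gather}
We call it the incident wave, whatever the sign of $\alpha$. Its minimum $B>0$ and its trough-to-crest amplitude $A>0$ are held fixed. This means $0<m<1$, so that $(g,\mu)$ ranges over the wedge
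\[
\Omega=\{g>0,\ \mu>(A+\tfrac32B)g\}.
\]
We take $\delta_0=0$, the value used for the resonance diagrams of Ref.~\cite{carr}, and comment on other values in Sec.~\ref{ssec:list}.

The incident wavelength is $\lambda=2K/b$, where $K=K(m)$ is the complete elliptic integral of the first kind. The pair $(\lambda,m)\in(0,\infty)\times(0,1)$ gives analytic coordinates on $\Omega$:
\begin{equation}\label{eq:coords}
g=\frac{4mK^2}{A\lambda^2},\qquad
\mu=\frac{2K^2}{\lambda^2}\,[1+m(1+3\beta)].
\end{equation}
Here and below we abbreviate
\[
\beta=B/A,\qquad a=Ag=mb^2,\qquad v=2V_0 .
\]

Each point of $\Omega$ determines a solution by continuation to the right. If it exists and is bounded on the whole line we call it a scattering state. Its transmission coefficient is the ratio of mean densities~\cite{carr},
\begin{equation}
T=\langle\rho_{III}\rangle/\langle\rho_I\rangle .
\end{equation}
A \emph{resonance} is a scattering state with $T=1$.

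\subsection{Solution over the Barrier}\label{ssec:inside}

Let $w=g\rho$ and $H=g(|\psi'|^2+2\mu\rho-g\rho^2)$. Equation~\eqref{eq:nls} and the identity $\rho|\psi'|^2=\rho'^2/4+\alpha^2$ give
\begin{align}
H'&=2Vw',\label{eq:H}\\
\tfrac14w'^2&=w^3-2\mu w^2+Hw-g^2\alpha^2.\label{eq:cubic}
\end{align}
In region I, $H$ is a constant $H_I$. The right side of Eq.~\eqref{eq:cubic} is then a cubic $\Pi_I(w)$ with roots
\[
e_1=\beta a,\qquad e_2=e_1+a,\qquad e_3=e_1+b^2 .
\]
In region II, $H=H_I+v(w-w_1)$ with $w_1=w(x_1)$. Hence $w'^2=4\Pi_{II}(w)$ and $w''=2\Pi_{II}'(w)$, where
\begin{equation}\label{eq:PiII}
\Pi_{II}(w)=\Pi_I(w)+v\,w\,(w-w_1).
\end{equation}

We call a point of $\Omega$ \emph{trapped} if $\Pi_{II}$ has real roots with $f_1\le w_1\le f_2<f_3$. The solution over the barrier is then
\begin{equation}\label{eq:inside}
w=f_1+(f_2-f_1)\sn^2\big(\hat b(x-x_0)|\hat m\big),
\end{equation}
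with $\hat b^2=f_3-f_1$ and $\hat m=(f_2-f_1)/\hat b^2$. Its wavelength is
\begin{equation}\label{eq:lamII}
\lambda_{II}=F(f_3-f_1,f_3-f_2),
\end{equation}
where
\begin{equation}\label{eq:F}
F(X_1,X_2)=\int_0^\pi\frac{d\theta}{\sqrt{X_1\cos^2\theta+X_2\sin^2\theta}} .
\end{equation}
If $f_1=f_2$ the density is constant, and $\lambda_{II}$ is the period of small oscillations.

The trapped set is open. Indeed, the simple root $f_3>w_1$ persists under perturbation, and $\Pi_{II}(w_1)\ge0$ then forces the other two roots to be real and to enclose $w_1$. On this set $\lambda_{II}$ is analytic, since it equals $\frac12\oint\Pi_{II}^{-1/2}dw$ on a contour around $f_1$ and $f_2$. At a boundary point of the trapped set in $\Omega$ we have $f_3-f_2\to0$, and therefore
\begin{equation}\label{eq:blow}
\lambda_{II}\to\infty .
\end{equation}

\subsection{Criterion for Resonance}

In Ref.~\cite{carr}, $T$ was obtained by numerical integration. The following theorem removes this step from the search for resonances.

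\begin{theorem}\label{thm:crit}
Let $V$ be any integrable potential of bounded support, with the wave~\eqref{eq:input} to its left. For every scattering state, $T-1$ has the same sign as
\begin{equation}\label{eq:G}
G\equiv H_{III}-H_I=2\int V w'\,dx .
\end{equation}
In particular, $T=1$ if and only if $G=0$. In that case $\rho_{III}$ is a translate of $\rho_I$.
\end{theorem}

The proof is in Appendix~\ref{app:mean}. Since $-G/2g=\int V'\rho\,dx$ is the drag on the barrier~\cite{pavloff}, the resonances are exactly the states without drag.

\section{Two Families of Resonances}\label{sec:families}

For the rectangular barrier, $G=v[w(x_2)-w(x_1)]$. We define
\[
W=w'(x_c),\qquad N=L/\lambda_{II},
\]
and introduce two subsets of $\Omega$. The \emph{symmetric} family $\cS$ consists of the points at which the solution reaches $x_c$ with $W=0$. The \emph{commensurate} family $\cC$ consists of the trapped points at which $N$ is a positive integer. By Eq.~\eqref{eq:blow}, $\cC$ is closed in $\Omega$.

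\begin{theorem}\label{thm:families}
The resonance set is $\cS\cup\cC$. On the trapped set,
\begin{equation}\label{eq:factor}
G=Q\,W\sin(\pi N),
\end{equation}
where $Q$ is continuous and positive.
\end{theorem}

\begin{proof}
On $\cS$ the density is even about $x_c$, and on $\cC$ it completes a whole number of periods over the barrier. In either case $w(x_2)=w(x_1)$ and $G=0$. The solution thus leaves the barrier on the incident periodic orbit, and $T=1$.

Conversely, let $T=1$. Then $w(x_2)=w(x_1)$ by Theorem~\ref{thm:crit}, so $w'(x_2)=\pm w'(x_1)$. If the minus sign holds, $w(x)$ and $w(2x_c-x)$ solve $w''=2\Pi_{II}'(w)$ with the same data at $x_1$. They coincide, and $W=0$. Otherwise $w'(x_2)=w'(x_1)\ne0$. The solution in region II is then a nonconstant orbit with period $L$, so the point lies in $\cC$.

Finally, put $u=\hat b(x_c-x_0)$ and $h=\hat bL/2=NK(\hat m)$. Equations~\eqref{eq:inside} and~\eqref{eq:add} give
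\[
G=\frac{2vW}{\hat b}\,
\frac{\sn h\,\cn h\,\dn h}{(1-\hat m\sn^2u\,\sn^2h)^2}.
\]
As a function of $N$, $\sn h\,\cn h$ has the same simple zeros and the same sign as $\sin\pi N$.
\end{proof}

Commensurate resonances are in general not symmetric. If $N=n$, then $x_c=x_1+n\lambda_{II}/2$, and Eq.~\eqref{eq:half} gives
\begin{equation}\label{eq:WonC}
W=w'(x_1)\times
\begin{cases}
1,& n\text{ even},\\[2pt]
-\dfrac{(f_3-f_1)(f_3-f_2)}{(f_3-w_1)^2},& n\text{ odd}.
\end{cases}
\end{equation}
Thus a commensurate resonance is symmetric precisely when the incident wave meets the barrier at a trough or a crest.

\section{Bifurcations of the Resonances}\label{sec:bif}

\subsection{Complete Enumeration}\label{ssec:list}

We call a point of $\cS\cap\cC$ a \emph{bifurcation}. Theorem~\ref{thm:main} justifies the name. Its main ingredient is the following lemma, proved in Appendix~\ref{app:mono}.

\begin{lemma}\label{lem:mono}
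Fix $\lambda$, and let the wave enter the barrier either always at a trough, $w_1=e_1$, or always at a crest, $w_1=e_2$. If $\pi^2/\lambda^2\le v$, no value of $m$ is trapped. Otherwise the trapped values form an interval $(0,m_*)$ with $m_*<1$. On this interval $d\lambda_{II}/dm>0$, and $\lambda_{II}$ increases from $\pi(\pi^2/\lambda^2-v)^{-1/2}$ to $\infty$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $A,B,V_0,L>0$ and $x_1\ne0$.

(a) For each pair of positive integers $(j,n)$ with
\begin{equation}\label{eq:admissible}
\Big(\frac{\pi n}{L}\Big)^2+2V_0<\Big(\frac{\pi j}{2x_1}\Big)^2
\end{equation}
there is exactly one bifurcation $P_{jn}\in\Omega$ with
\begin{equation}\label{eq:labels}
\lambda=2|x_1|/j,\qquad \lambda_{II}=L/n .
\end{equation}
There are no other bifurcations. In particular, their number is denumerably infinite.

(b) Near $P_{jn}$ the resonance set consists of two analytic curves that cross transversally. The density is symmetric on one curve, and asymmetric on the other except at $P_{jn}$.

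(c) Fix $A$, $B$, $V_0$, and $x_1$. For almost every $L$, the resonance set is a single smooth curve near each of its other points.
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:WonC}, the bifurcations are the points of $\cC$ at which
\begin{equation}\label{eq:slope}
w'(x_1)=2ab\,(\sn\cn\dn)(2Kx_1/\lambda\,|\,m)
\end{equation}
vanishes. This happens exactly on the curves $\lambda=2|x_1|/j$, $j\ge1$. The wave enters at a trough for even $j$ and at a crest for odd $j$. By Lemma~\ref{lem:mono}, the equation $\lambda_{II}=L/n$ has one solution on the $j$th curve if Eq.~\eqref{eq:admissible} holds, and none otherwise. This proves (a).

At $P_{jn}$ we have $\partial N/\partial m\ne0$, again by Lemma~\ref{lem:mono}. The curve $N=n$ is therefore locally an analytic graph over $\lambda$. Along this graph the function~\eqref{eq:slope} has a simple zero at $P_{jn}$, because $x_1\ne0$. By Eq.~\eqref{eq:WonC}, so does $W$. Hence $dW$ and $dN$ are linearly independent, and $(W,N)$ are local analytic coordinates. In these coordinates the resonance set is $W(N-n)=0$, which proves (b).

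Part (c) is proved in Appendix~\ref{app:sard}.
\end{proof}

Each $P_{jn}$ is thus found from one monotone scalar equation in $m$, namely $F(Y_1,Y_2)=L/n$, with $Y_{1,2}$ given explicitly by Eq.~\eqref{eq:Ytrough} or~\eqref{eq:Ycrest}. By Eq.~\eqref{eq:factor}, $G$ has a nondegenerate saddle there. Consequently $T-1$ vanishes to second order, and the barrier is nearly invisible in a neighborhood of each bifurcation.

The hypothesis $x_1\ne0$ cannot be dropped. For $x_1=0$ the wave always enters at a trough. The two families then coincide, and by Lemma~\ref{lem:mono} the resonance set consists of the disjoint smooth curves $N=n$.

The choice $\delta_0=0$ is less important. If $\delta_0=\vartheta K(m)$ with $\vartheta$ fixed, the same proof applies with $\lambda$ running over the positive values of $2x_1/(j-\vartheta)$, $j\in\mathbb Z$. If $\delta_0$ is a fixed number, the curves $w'(x_1)=0$ are $b=(jK-\delta_0)/x_1$. For large $|j|$, with $jx_1>0$, such a curve starts out trapped at $m=0$ with $\lambda_{II}<L$. It is not trapped near $m=1$, since $(1-m)b^2\to0$; see Appendix~\ref{app:mono}. Equation~\eqref{eq:blow} and continuity then give infinitely many points of $\cS\cap\cC$. We do not claim uniqueness in that case.

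\subsection{Strings and Counting Law}

For a centered barrier, $x_1=-L/2$, Eq.~\eqref{eq:labels} becomes $L=j\lambda=n\lambda_{II}$. The width is commensurate with both wavelengths at once. Condition~\eqref{eq:admissible} reduces to
\begin{equation}\label{eq:centered}
j^2-n^2>2V_0L^2/\pi^2 .
\end{equation}
For each $p\ge1$, the points $P_{j,j-p}$ exist for all large $j$. They form an infinite string, on which the wave loses exactly $p$ periods in crossing the barrier. There are therefore infinitely many strings, for narrow as well as wide barriers.

\begin{theorem}\label{thm:asym}
Let $\sigma=4$ for even $j$ and $\sigma=2$ for odd $j$.

(a) At $P_{jn}$, as $j\to\infty$ and uniformly in $n$,
\begin{equation}\label{eq:Kasym}
\sigma K(m)=\ln\Big[j\Big(j-\frac{2|x_1|n}{L}\Big)\Big]+O(\ln\ln j).
\end{equation}

(b) Along each string of a centered barrier,
\begin{equation}\label{eq:string}
g\sim\frac{4\,j^2\ln^2j}{\sigma^2AL^2},\qquad
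\frac{\mu}{g}\to A+\tfrac32B .
\end{equation}

(c) For any $x_1\ne0$, the number of bifurcations with $\mu\le\Lambda$ satisfies
\begin{equation}\label{eq:count}
\mathcal N(\Lambda)\sim\frac{5AL|x_1|}{2A+3B}\,\frac{\Lambda}{\ln^2\Lambda},
\qquad\Lambda\to\infty .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:asym}. Along a string $m\to1$, so the incident wave becomes a train of dark solitons. Each string also splits into two interleaved sequences, with $g$ asymptotically four times larger for odd $j$ than for even $j$. The leading terms in Eqs.~\eqref{eq:string} and~\eqref{eq:count} depend on the width of the barrier but not on its height.

\subsection{Wide Barrier Case}

Reference~\cite{carr} uses $A=B=V_0=1$. It reports three bifurcations between $\mu=20$ and $\mu=26$, at wavelengths close to but different from $1/2$. Its text does not give $x_1$ for that computation, and quotes the barrier length both as 20 and as 10. The following identification is therefore an inference, and no theorem depends on it.

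Take the barrier on $(-10,10)$. Condition~\eqref{eq:centered} reads $j^2-n^2>81.06$, so the string $p=1$ begins at $j=42$. The first-order formula~\eqref{eq:weak} gives the approximate positions
\[
\begin{array}{c|ccc}
(j,n)&\lambda&g&\mu\\\hline
(42,41)&0.476&0.33&22.5\\
(43,42)&0.465&1.4&26.0\\
(44,43)&0.455&1.1&26.4
\end{array}
\]
The pair $(41,40)$ narrowly fails the condition, and corresponds to $g\approx0$, $\mu\approx20.7$. These values are consistent with the reported range. On this reading the observed string is $p=1$, and the closeness of $\lambda=20/j$ to $1/2$ is a property of its first members only. Appendix~\ref{app:linear} shows that the surrounding region of near invisibility is already present at $g=0$.

\section{Smooth and Tilted Barriers}\label{sec:smooth}

Experimental barriers have no sharp edges. The crossings are nevertheless protected, as long as the barrier has reflection symmetry.

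\begin{theorem}\label{thm:smooth}
Let $V_*$ be the rectangular barrier, $P$ one of its bifurcations, and $I$ a bounded interval containing $[x_1,x_2]$.

(a) Let $V$ be supported in $I$ and even about $x_c$, with $\int|V-V_*|\,dx$ sufficiently small. Then the resonance set of $V$ near $P$ consists of two analytic curves crossing transversally.

(b) Suppose that the density at $P$ is not constant over the barrier. If $\epsilon(x-x_c)$ is added to $V_*$ on $(x_1,x_2)$, with $\epsilon\ne0$ small, the crossing opens into two disjoint arcs. Their distance is of order $|\epsilon|^{1/2}$.
\end{theorem}

\begin{proof}
By Gronwall's inequality, the solution on $I$ and its derivatives of every order in $(g,\mu)$ depend continuously on $V\in L^1(I)$, uniformly near $P$. The outgoing orbit stays periodic, so the resonance set is the zero set of the analytic function $G_V$.

(a) If $W_V=0$, the density is even about $x_c$, and $G_V=0$. Since $dW_V\ne0$, the quotient $Z_V=G_V/W_V$ is analytic and is $C^1$-close to $Z_{V_*}$. By Eq.~\eqref{eq:factor} and the proof of Theorem~\ref{thm:main}(b), the map $(W_{V_*},Z_{V_*})$ vanishes at $P$ with invertible Jacobian. By the inverse function theorem, $(W_V,Z_V)$ is also a local coordinate system whose range contains the origin. The resonance set is $W_VZ_V=0$.

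(b) At $P$ we have $w'(x_2)=O(\epsilon)$. Write $w(x_2)=w_1+\delta w$, and let $\bar w_{II}$ be the unperturbed mean of $w$ over the barrier. To first order in $\epsilon$, Eq.~\eqref{eq:cubic} at $x_2$ and Eq.~\eqref{eq:G} give
\begin{gather*}
\Pi_I'(w_1)\,\delta w+Gw_1=0,\\
G=v\,\delta w+2\epsilon L(w_1-\bar w_{II}).
\end{gather*}
Using $\Pi_{II}'(w_1)=\Pi_I'(w_1)+vw_1$, we find
\[
\partial_\epsilon G=2L(w_1-\bar w_{II})\,\Pi_I'(w_1)/\Pi_{II}'(w_1).
\]
This is finite and nonzero, because $w_1$ is a turning point of a nonconstant oscillation in both regions. The value of $G$ at its displaced saddle is $\epsilon\,\partial_\epsilon G+O(\epsilon^2)$, and the Morse lemma gives the claim.
\end{proof}

In particular, there are smooth barriers with arbitrarily many bifurcations.

\section{Conclusions}\label{sec:conclusions}

We determined the transmission resonances of a cnoidal wave on a rectangular barrier and all of their symmetry-breaking bifurcations. First, every resonance is symmetric or commensurate. Second, the two families cross transversally, exactly once for each pair of integers satisfying Eq.~\eqref{eq:admissible}. This proves the existence of the infinite sequence conjectured in Ref.~\cite{carr}, removes the restriction to wide barriers, and shows that a centered barrier has infinitely many such sequences. Third, the bifurcations obey the counting law~\eqref{eq:count}, and each persists under small symmetric changes of the barrier.

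Our results concern stationary states. The dynamical stability of the two families, and whether it is exchanged at a crossing, is not addressed here.

\appendix

\section{Elliptic Functions and Integrals}\label{app:ell}

The addition theorem for $\sn$~\cite{as} gives
\begin{multline}\label{eq:add}
\sn^2(u+h)-\sn^2(u-h)\\
=\frac{4\sn u\cn u\dn u\,\sn h\cn h\dn h}{(1-m\sn^2u\sn^2h)^2}.
\end{multline}
For the solution~\eqref{eq:inside} we have $f_3-w=\hat b^2\dn^2$. The identity $\dn u\,\dn(u+K)=\sqrt{1-m}$ then gives
\begin{multline}\label{eq:half}
[f_3-w(x)]\,[f_3-w(x+\lambda_{II}/2)]\\=(f_3-f_1)(f_3-f_2).
\end{multline}

The function $F$ of Eq.~\eqref{eq:F} is symmetric, convex, decreasing in each argument, and homogeneous of degree $-1/2$. It equals $\pi$ divided by the arithmetic-geometric mean of $\sqrt{X_1}$ and $\sqrt{X_2}$~\cite{as}. Hence, for $X>Z>0$,
\begin{equation}\label{eq:landen}
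F(X,X-Z)=F\big((\sqrt X+\sqrt Z)^2,(\sqrt X-\sqrt Z)^2\big).
\end{equation}
The ratio $\partial_1F/\partial_2F$ depends only on $r=X_2/X_1$. We denote it by $R(r)$.

\begin{lemma}\label{lem:R}
$R(r)$ is strictly increasing, $R(r)/r$ is strictly decreasing, and $R(1)=1$. In particular, $r<R(r)<1$ for $r<1$.
\end{lemma}

\begin{proof}
Let $\Delta^2=\cos^2\theta+r\sin^2\theta$, and let $[\,\cdot\,]_\gamma$ be the mean over $[0,\pi]$ with weight $\Delta^{-\gamma}$, $\gamma>0$. The derivative of $[\sin^2\theta]_\gamma$ in $r$ is $-\gamma/2$ times the covariance of $\sin^2\theta$ and $\sin^2\theta/\Delta^2$. The second function is a strictly increasing function of the first, so this derivative is negative. Next,
\[
\frac{d}{d\theta}\frac{\sin\theta\cos\theta}{\Delta}
=\frac{\cos^2\theta}{\Delta^3}-\frac{\sin^2\theta}{\Delta}
=\frac{\cos^2\theta}{\Delta}-\frac{r\sin^2\theta}{\Delta^3},
\]
and the left side integrates to zero. Therefore
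\begin{equation}\label{eq:Rforms}
R=\frac{[\cos^2\theta]_3}{[\sin^2\theta]_3},\qquad
\frac Rr=\frac{[\sin^2\theta]_1}{[\cos^2\theta]_1},
\end{equation}
and the claims follow.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Monotonicity of the Mean Density}\label{app:mean}

We prove Theorem~\ref{thm:crit}. Fix $g$, $\mu$, and $\alpha$. Where $V=0$, Eq.~\eqref{eq:cubic} describes a classical particle at position $\sqrt w$:
\[
[(\sqrt w)']^2+U(w)=H,\quad U=g^2\alpha^2/w+2\mu w-w^2 .
\]
The derivative $U'$ is strictly concave, and $U=H_I$ has three positive roots. So $U$ has exactly two critical points, a minimum $w_-$ and a maximum $w_+>w_-$. A solution bounded as $x\to\infty$ is of one of three kinds. It is the constant $w_-$, with $H=U(w_-)$; or it is periodic, with $U(w_-)<H<U(w_+)$; or it tends to $w_+$, with $H=U(w_+)$.

The mean $\bar w$ of a periodic orbit is less than $w_+$, and tends to $w_-$ as $H\downarrow U(w_-)$. It thus suffices to show that $d\bar w/dH>0$ on periodic orbits. We differentiate with respect to the roots, as is customary in Whitham modulation theory.

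In this subsection let $\Pi$ be the cubic~\eqref{eq:cubic} for a general periodic orbit, with roots $0<e_1<e_2<e_3$, and put $d_i=\Pi'(e_i)$. Define
\[
\{f\}=\oint f\,\Pi^{-1/2}dw\Big/\oint\Pi^{-1/2}dw
\]
on a contour enclosing $[e_1,e_2]$ but not $e_3$. Then $\bar w=\{w\}$. The identity
\[
\frac{d}{dw}\frac{\sqrt\Pi}{w-e_i}
=\frac1{2\sqrt\Pi}\Big(w-e_i-\frac{d_i}{w-e_i}\Big)
\]
gives $\{(w-e_i)^{-1}\}=(\bar w-e_i)/d_i$. Differentiating under the integral,
\[
\frac{\partial\bar w}{\partial e_i}
=\frac12\Big\{\frac{w-\bar w}{w-e_i}\Big\}
=\frac12-\frac{(\bar w-e_i)^2}{2d_i}.
\]
Now $de_i/dH=-e_i/d_i$, and these three derivatives sum to zero because $\sum e_i=2\mu$. Hence
\begin{equation}
\frac{d\bar w}{dH}=\frac12\sum_{i=1}^3\frac{e_i(\bar w-e_i)^2}{d_i^2}>0 .
\end{equation}
Finally, $H$ determines the periodic orbit up to translation. \hfill$\square$

\subsection{Monotonicity of the Wavelength}\label{app:mono}

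We prove Lemma~\ref{lem:mono}. A dot denotes $d/dm$ at fixed $\lambda$, so that $\dot b=2\dot K/\lambda>0$. Put $z=w-e_1$ and $k=\sqrt m$. In both cases we will write
\[
\lambda=F(X_1,X_2),\qquad\lambda_{II}=F(Y_1,Y_2),
\]
with $\dot X_1>0$, $r=X_2/X_1<1$, and $s=Y_2/Y_1$. Since $\lambda$ is fixed,
\begin{equation}\label{eq:X2dot}
\dot X_2=-R(r)\dot X_1<0 .
\end{equation}
Since $\partial_2F<0$, the sign of $\dot\lambda_{II}$ is that of
\[
\Gamma=-R(s)\dot Y_1-\dot Y_2 .
\]

\emph{Entry at a trough.} Equation~\eqref{eq:PiII} becomes
\[
\Pi_{II}=z\,[z^2-(a+b^2-v)z+a(b^2+\beta v)].
\]
The roots of the quadratic have positive product. The point is therefore trapped exactly when they satisfy $0<z_-<z_+$, and then $\lambda_{II}=F(z_+,z_+-z_-)$. We apply Eq.~\eqref{eq:landen} to this expression and to $\lambda=F(b^2,b^2-a)$. The result is
\begin{equation}\label{eq:Ytrough}
\begin{gathered}
X_{1,2}=(1\pm k)^2b^2,\qquad Y_{1,2}=X_{1,2}-v\pm D,\\
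D=\frac{2k\beta v}{1+\sqrt{1+\beta v/b^2}} .
\end{gathered}
\end{equation}
Trapping is equivalent to $Y_2>0$. Clearly $0<D<\beta v$ and $\dot D>0$. Also $s<(X_2-v)/(X_1-v)<r<1$. By Eq.~\eqref{eq:X2dot} and Lemma~\ref{lem:R},
\[
\Gamma=[R(r)-R(s)]\dot X_1+[1-R(s)]\dot D>0 .
\]

\emph{Entry at a crest.} Now
\[
\Pi_{II}=(z-a)\,[z^2-(b^2-v)z+\beta va].
\]
The point is trapped exactly when the quadratic has real roots $t<t_+$ with $t_+>a$. Since $tt_+=\beta va$, we then have $0<t<\beta v$. By the symmetry of $F$, we may take
\begin{equation}\label{eq:Ycrest}
\begin{aligned}
X_1&=b^2,& Y_1&=t_+-t=X_1-v-2t,\\
X_2&=b^2-a,& Y_2&=t_+-a=X_2-v-t,
\end{aligned}
\end{equation}
whichever of $t$ and $a$ is larger. This gives
\[
\Gamma=[R(r)-R(s)]\dot X_1+[1+2R(s)]\,\dot t .
\]
We differentiate $t(X_1-v-t)=\beta va$ and use $\dot a=[1+R(r)]\dot X_1$:
\begin{equation}\label{eq:tdot}
Y_1\dot t=t\Big(\frac{t_+}{a}[1+R(r)]-1\Big)\dot X_1>tR(r)\dot X_1 .
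\end{equation}
Thus $\dot t>0$, and $\Gamma>0$ if $s\le r$.

Suppose instead that $s>r$. Equation~\eqref{eq:Ycrest} gives
\[
(s-r)Y_1=(2r-1)t-(1-r)v .
\]
It follows that $r>1/2$ and $s-r<t/Y_1$. By Lemma~\ref{lem:R} and Eq.~\eqref{eq:tdot},
\[
R(s)-R(r)<R(r)\frac{s-r}{r}<\frac{2R(r)t}{Y_1}<\frac{2\dot t}{\dot X_1}.
\]
Moreover $R(s)>R(r)>r>1/2$, so $1+2R(s)>2$. Hence $\Gamma>0$ in this case too.

\emph{Range of $\lambda_{II}$.} In both cases trapping requires $X_2>v$. By Eq.~\eqref{eq:X2dot}, $X_2$ decreases from its value $\pi^2/\lambda^2$ at $m=0$. So nothing is trapped if $\pi^2/\lambda^2\le v$. If $\pi^2/\lambda^2>v$, all small $m$ are trapped, and $Y_{1,2}\to\pi^2/\lambda^2-v$ as $m\to0$. Values near $m=1$ are not trapped, since $X_2\le4(1-m)K^2/\lambda^2\to0$.

By Eq.~\eqref{eq:blow}, $\lambda_{II}\to\infty$ at every endpoint in $(0,1)$ of a component of the trapped set. As $\lambda_{II}$ is increasing, this cannot be a left endpoint. The trapped set is therefore one interval $(0,m_*)$, with the stated range of $\lambda_{II}$. \hfill$\square$

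\subsection{Absence of Other Singular Points}\label{app:sard}

We prove Theorem~\ref{thm:main}(c). Near a resonance that belongs to only one family, the resonance set coincides with that family. It suffices to show that each family is smooth for almost every $L$.

The function $\lambda_{II}$ does not depend on $L$. By Sard's theorem, for almost every $L$ all the numbers $L/n$ are regular values of it. Then $\cC$ is smooth.

For $\cS$, continue the equation of region II to all $x>x_1$. If the solution is not constant, each zero of $w'$ is simple. It is then locally an analytic function $x=\xi(g,\mu)$, and countably many such functions cover all these zeros. Locally $\cS$ is the level set $\xi=x_1+L/2$. By Sard's theorem, all these level sets are smooth for almost every $L$.

It remains to treat points with constant density over the barrier, where $w'(x_1)=0$ and $w''(x_1^+)=2\Pi_{II}'(w_1)=0$. This cannot occur at a trough, since $\Pi_{II}'(e_1)=a(b^2+\beta v)>0$. At a crest,
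\[
\Pi_{II}'(e_2)=a\,[(1+\beta)v-X_2],
\]
which has a simple zero in $m$ by Eq.~\eqref{eq:X2dot}. Together with Eq.~\eqref{eq:slope}, this shows that $w'(x_1)$ and $w''(x_1^+)$ are local coordinates on $\Omega$. Now $y=w'$ solves the linear equation $y''=2\Pi_{II}''(w)y$. Hence $W=c_1w'(x_1)+c_2w''(x_1^+)$, where $c_1$ and $c_2$ are the values at $x_c$ of a fundamental system. They cannot both vanish, so $dW\ne0$. \hfill$\square$

\subsection{Asymptotic Positions}\label{app:asym}

We prove Theorem~\ref{thm:asym}, in the notation of Appendix~\ref{app:mono}. At $P_{jn}$ put
\[
\tau=1-\frac{\lambda}{\lambda_{II}}=1-\frac{2|x_1|n}{Lj}\in(0,1),
\]
and let $c=(1+2\beta)v$. We claim that
\begin{equation}\label{eq:sandwich}
\frac{\pi v}{32K}\le\tau X_2\le c .
\end{equation}

The upper bound is trivial if $X_2\le c$. Otherwise Eqs.~\eqref{eq:Ytrough} and~\eqref{eq:Ycrest} give $Y_i\ge X_i-c\ge(1-c/X_2)X_i$. By homogeneity of $F$, $(1-\tau)^2\ge1-c/X_2$, and so $\tau\le c/X_2$.

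For the lower bound, note that $\lambda_{II}\ge F(X_1,X_2-v)$. At a crest this holds because $F$ is decreasing. At a trough one also uses that $F(X_1-v+D,X_2-v-D)$ increases with $D$, since $R<1$. Convexity and Euler's identity then give
\[
\lambda_{II}-\lambda\ge v\,|\partial_2F(X_1,X_2)|=\frac{v\lambda}{2X_2[1+R(r)/r]} .
\]
By Eq.~\eqref{eq:Rforms}, $\Delta\le1$, and $X_1\le4b^2$,
\[
1+\frac{R(r)}r\le\frac2\pi F(1,r)=\frac2\pi\lambda\sqrt{X_1}\le\frac{8K}\pi .
\]
Thus $\tau/(1-\tau)\ge\zeta\equiv\pi v/(16KX_2)$. Since $X_2>v$ and $K\ge\pi/2$, we have $\zeta<1$. Hence $\tau\ge\zeta/2$, which proves Eq.~\eqref{eq:sandwich}.

We now use $b=jK/|x_1|$ and the estimate $\ln(1-m)=-2K+O(1)$, uniform on $(0,1)$~\cite{as}. For even $j$, $X_2=(1-m)^2b^2/(1+k)^2$. For odd $j$, $X_2=(1-m)b^2$. In both cases
\[
\ln X_2=2\ln j-\sigma K+O(1+\ln K).
\]
With Eq.~\eqref{eq:sandwich} this gives $\sigma K=\ln(j^2\tau)+O(1+\ln K)$. As $\tau<1$, we get $K=O(\ln j)$, and (a) follows.

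On a string of a centered barrier $j^2\tau=jp$. So $K\sim(\ln j)/\sigma$ and $m\to1$, and (b) follows from Eq.~\eqref{eq:coords}.

For (c), Eq.~\eqref{eq:coords} shows that $\mu\le\Lambda$ requires $j=O(\sqrt\Lambda)$. Each $j$ admits $Lj/(2|x_1|)+O(1)$ values of $n$. Of these, $O(1+j/\ln^3j)$ have $\tau<\ln^{-3}j$, and such pairs contribute $O(\Lambda/\ln^3\Lambda)$ in total. For all other pairs, (a) gives $K\sim(2\ln j)/\sigma$ uniformly. Therefore
\[
\mu\sim\frac{2(2+3\beta)}{\sigma^2x_1^2}\,j^2\ln^2j .
\]
Up to a relative error $o(1)$ in $j$, the condition $\mu\le\Lambda$ is then $j\le J_\sigma$, where
\[
J_\sigma^2=\frac{2\sigma^2x_1^2}{2+3\beta}\,\frac{\Lambda}{\ln^2\Lambda}.
\]
Summing $Lj/(2|x_1|)$ over each parity of $j$, we obtain $\mathcal N\sim L(J_4^2+J_2^2)/(8|x_1|)$. This is Eq.~\eqref{eq:count}. \hfill$\square$

\section{Linear and Weakly Nonlinear Limits}\label{app:linear}

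\subsection{Linear Limit}

Let $\kappa=\pi/\lambda$ and $q=\sqrt{\kappa^2-2V_0}$. At $g=0$ we have $\mu=\kappa^2/2$ and $\lambda_{II}=\pi/q$. The commensurate family reduces to the familiar resonances $qL=n\pi$.

Outside the barrier, $|\psi'|^2+\kappa^2\rho=2\kappa^2\langle\rho\rangle$. Therefore
\[
T-1=\frac{V_0[\rho(x_2)-\rho(x_1)]}{\kappa^2\langle\rho_I\rangle}
=\frac{2V_0\,\rho'(x_c)\sin qL}{(A+2B)\kappa^2q},
\]
which is the linear form of Eq.~\eqref{eq:factor}. For a centered barrier,
\begin{align*}
\rho'(x_c)={}&-A\kappa\sin\kappa L\cos qL\\
&+[A\kappa^2\cos\kappa L+2V_0\rho(x_1)]\frac{\sin qL}{q}\\
={}&-A\kappa\,\big[\sin\big((\kappa-q)L\big)+O(V_0/\kappa^2)\big].
\end{align*}
For $\kappa^2\gg V_0$, $T-1$ is thus a rapid oscillation under a slow envelope, with nodes at $(\kappa-q)L=p\pi$. For $V_0=1$ and $L=20$, the node $p=1$ lies at $\mu\approx20.8$. This is at the lower end of the range $20\lesssim\mu\lesssim30$ in which Ref.~\cite{carr} found near invisibility.

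\subsection{Weakly Nonlinear Limit}

For $Y_{1,2}=Y(1\pm d)$, Eq.~\eqref{eq:F} gives $(\pi/F)^2=Y[1-3d^2/8+O(d^4)]$. In particular, $b^2=\kappa^2+a/2+O(a^2)$. Inserting Eqs.~\eqref{eq:Ytrough} and~\eqref{eq:Ycrest}, we find at fixed $\kappa$
\begin{equation}\label{eq:weak}
\begin{aligned}
\Big(\frac{\pi}{\lambda_{II}}\Big)^2&=q^2-\frac{3V_0\rho_*}{q^2}\,g+O(g^2),\\
\mu&=\tfrac12\kappa^2+\tfrac34(A+2B)\,g+O(g^2).
\end{aligned}
\end{equation}
Here $\rho_*=A+B$ for entry at a trough and $\rho_*=B$ for entry at a crest. Setting $\kappa=\pi j/(2|x_1|)$ and $\lambda_{II}=L/n$ gives the first-order position of $P_{jn}$.

\begin{thebibliography}{12}
\bibitem{engels} P. Engels and C. Atherton, Phys. Rev. Lett. \textbf{99}, 160405 (2007).
\bibitem{dries} D. Dries, S. E. Pollack, J. M. Hitchcock, and R. G. Hulet, Phys. Rev. A \textbf{82}, 033603 (2010).
\bibitem{carr} L. D. Carr, R. R. Miller, D. R. Bolton, and S. A. Strong, Phys. Rev. A \textbf{86}, 023621 (2012); arXiv:1006.5519.
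\bibitem{leboeuf} P. Leboeuf and N. Pavloff, Phys. Rev. A \textbf{64}, 033602 (2001).
\bibitem{pavloff} N. Pavloff, Phys. Rev. A \textbf{66}, 013610 (2002).
\bibitem{paris} A. Paris-Mandoki, J. Shearring, F. Mancarella, T. M. Fromhold, A. Trombettoni, and P. Kr\"uger, Sci. Rep. \textbf{7}, 9070 (2017); arXiv:1505.00358.
\bibitem{huynh} J. Huynh, F. H\'ebert, P.-\'E. Larr\'e, and M. Albert, EPL \textbf{143}, 46005 (2023); arXiv:2306.05048.
\bibitem{rapedius} K. Rapedius, D. Witthaut, and H. J. Korsch, Phys. Rev. A \textbf{73}, 033608 (2006).
\bibitem{turner} J. C. Turner and M. I. Weinstein, \textit{Resonance-induced nonlinear bound states}, arXiv:2510.19538.
\bibitem{gallay} T. Gallay and M. Haragus, J. Dyn. Differ. Equ. \textbf{19}, 825 (2007).
\bibitem{kfoury} P. Kfoury, S. Le Coz, and T.-P. Tsai, \textit{Analysis of quasi-periodic waves of cubic nonlinear Schr\"odinger equations}, arXiv:2510.19524.
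\bibitem{as} M. Abramowitz and I. A. Stegun, \textit{Handbook of Mathematical Functions} (National Bureau of Standards, Washington, 1964), Chaps. 16 and 17.
\end{thebibliography}

\end{document}
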